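\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Host}{Host}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\risk}{risk}
\DeclareMathOperator{\res}{res}

\title{Saving a logarithm in centered colorings of bounded degree graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2019, D\k{e}bski, Felsner, Micek, and Schr\"oder proved that graphs of maximum degree $\Delta$ have $p$-centered colorings with $O(p\Delta^{2-1/p})$ colors. Dubois, Joret, Perarnau, Pilipczuk, and Pitois then showed that $\Omega(p\Delta^{2-1/p}/(\log\Delta)^{1/p})$ colors can be necessary, leaving open whether the logarithm belongs in the answer. We prove that it does: for every $p\ge2$ and all $\Delta$ large in terms of $p$, it suffices to use $O(p\Delta^{2-1/p}(\log\log\Delta/\log\Delta)^{1/p})$ colors. This determines the exponent of the logarithm for every $p$, although a factor of order $(\log\log\Delta)^{1/p}$ remains.

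The forbidden configurations in this problem have codegrees too large for the known nibble theorems. We instead prove a coloring theorem that has no codegree hypothesis. Its proof uncolors a few vertices at random in each round and reweights the colors that this releases. An entropy argument supplies the structure that the theorem requires.
\end{abstract}

\section{Introduction}

\subsection{Centered Colorings}

A vertex coloring of a graph $G$ is \emph{$p$-centered} if every connected subgraph of $G$ either receives more than $p$ colors or has a color that appears on exactly one of its vertices. The least number of colors in such a coloring is denoted by $\chi_p(G)$. Thus $\chi_1$ is the chromatic number and $\chi_2$ is the star chromatic number. Centered colorings are a basic tool in the theory of sparse graphs. Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO08} proved that a class has bounded expansion precisely when every $\chi_p$ is bounded on it, and the number of colors governs the running time of many algorithms on such classes (see~\cite{PS21}).

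Let $\chi_p(\Delta)$ be the maximum of $\chi_p(G)$ over graphs $G$ of maximum degree at most $\Delta$. In 2004, Fertin, Raspaud, and Reed~\cite{FRR04} showed that $\chi_2(\Delta)$ is $O(\Delta^{3/2})$ and $\Omega(\Delta^{3/2}/\sqrt{\log\Delta})$. It was at one time expected that $\chi_p(\Delta)$ might be exponential in $p$. In 2019, this was refuted by an entropy compression argument.

\begin{thm}[D\k{e}bski, Felsner, Micek, and Schr\"oder~\cite{DFMS21}]\label{thm:DFMS}
$\chi_p(\Delta)=O(p\Delta^{2-1/p})$.
\end{thm}

In 2020, random graphs were shown to come within a logarithmic factor of this bound.

\begin{thm}[Dubois, Joret, Perarnau, Pilipczuk, and Pitois~\cite{DJPPP20}]\label{thm:DJPPP}
For every $p$ and all sufficiently large $\Delta$, we have $\chi_p(\Delta)=\Omega(p\Delta^{2-1/p}/(\log\Delta)^{1/p})$.
\end{thm}

These theorems leave open which of the two bounds is closer to the truth. To our knowledge, the order of neither has been improved for any $p\ge3$. Our main result shows that the lower bound has the correct power of $\log\Delta$.

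\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that for every integer $p\ge2$ and all $\Delta$ sufficiently large in terms of $p$,
\[
\chi_p(\Delta)\le C\,p\,\Delta^{2-1/p}\left(\frac{\log\log\Delta}{\log\Delta}\right)^{1/p}.
\]
\end{thm}

Together with Theorem~\ref{thm:DJPPP}, this gives the following.

\begin{cor}
For every fixed $p\ge2$, we have $\chi_p(\Delta)=\Delta^{2-1/p}/(\log\Delta)^{1/p+o(1)}$ as $\Delta\to\infty$.
\end{cor}

We stress that we do not determine the exact order of $\chi_p(\Delta)$. The bounds of Theorems~\ref{thm:DJPPP} and~\ref{thm:main} still differ by a factor of order $(\log\log\Delta)^{1/p}$.

\subsection{Main Results: Coloring with Large Codegrees}\label{ss:systems}

When about $k=\Delta^{2-1/p}$ colors are available, the critical obstruction to a $p$-centered coloring is a connected set of $2p$ vertices on which $p$ colors appear twice each. One may view these obstructions as the edges of a $2p$-uniform hypergraph on the pairs (vertex, color). The usual nibble theorems would save a logarithm if any two such pairs lay in at most $k^{2p-2-\beta}$ edges, for some $\beta>0$. However, two vertices with $\Delta^{1/p}$ common neighbors can lie in about $\Delta^{2p-3+1/p}=k^{p-1}$ connected sets of size $2p$. Giving them the same color then yields codegree about $k^{2p-2}$. In a random graph with $k$ vertices and degree $\Delta$, almost all pairs of vertices are of this kind.

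We therefore prove a coloring theorem with different hypotheses. Its setting is as follows.

\begin{definition}
A \emph{$(p,R)$-system} consists of:
\begin{itemize}
\item a finite set $V$ of \emph{vertices};
\item pairwise disjoint sets $L(v)$ and $L'(v)$ of size $R$ for $v\in V$, whose elements are the \emph{main} and \emph{reserve candidates at $v$};
\item a color for each candidate, such that no main candidate has the color of a reserve candidate;
\item a family of \emph{conflicts}, each a set of $2p$ candidates at distinct vertices on which $p$ colors appear twice each.
\end{itemize}
Two members of a conflict with the same color are \emph{partners} and form a \emph{class} of the conflict. A conflict \emph{meets} $v$ if it contains a candidate at $v$. A \emph{transversal} is a set consisting of one candidate at each vertex.
\end{definition}

Our first hypothesis on short cycles concerns only those that use two different candidates at one vertex.

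\begin{definition}
Let $x$ be a candidate at $v$. A \emph{chain from $x$} of length $j$ is a sequence $X_1,\dots,X_j$ of conflicts such that $x\in X_1$ and every two consecutive conflicts meet a common vertex other than $v$.
\end{definition}

The second allows certain triangles of conflicts, but does not allow them to form a copy of $K_4$.

\begin{definition}
A \emph{hinge} is a tuple $(x,y,Y,Y',X)$ of two distinct candidates and three conflicts such that
\begin{itemize}
\item $x\in X\cap Y$ and $y\in X\cap Y'$, while $y\notin Y$ and $x\notin Y'$;
\item every member of $X\cap Y$ has the color of $x$, and every member of $X\cap Y'$ has the color of $y$;
\item some member of $Y\cap Y'$ has a color different from those of $x$ and $y$.
\end{itemize}
A \emph{fan} consists of candidates $x_1,\dots,x_4$ and conflicts $Y_i$ and $X_{ij}=X_{ji}$ such that $(x_i,x_j,Y_i,Y_j,X_{ij})$ is a hinge for all distinct $i,j\in[4]$.
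\end{definition}

\begin{thm}\label{thm:nibble}
Let $p\ge2$, let $R$ be sufficiently large in terms of $p$, and let
\[
\Lambda:=\frac{\log R}{20000\,p\log\log R}.
\]
Suppose that a $(p,R)$-system satisfies all of the following:
\begin{itemize}
\item[(S1)] every candidate lies in at most $\Lambda(R/4)^{2p-1}$ conflicts;
\item[(S2)] no chain of length at most $6$ from a candidate $x$ contains another candidate at the vertex of $x$;
\item[(S3)] there is no fan.
\end{itemize}
Then some transversal contains no conflict.
\end{thm}

The Local Lemma alone gives this conclusion when $\Lambda$ is a small constant. Note that the hypotheses allow a single class to lie in a constant proportion of $R^{2p-2}$ conflicts.

\subsection{Relation to Other Work}

Logarithmic savings for sparse hypergraphs go back to Ajtai, Koml\'os, Pintz, Spencer, and Szemer\'edi~\cite{AKPSS82}. Versions under codegree conditions were proved by Cooper and Mubayi~\cite{CM16}, Delcourt and Postle~\cite{DP22}, and Glock, Joos, Kim, K\"uhn, and Lichev~\cite{GJKKL24}, among others. As explained above, the codegrees in our problem are too large for these results. Like Duke, Lefmann, and R\"odl~\cite{DLR95} and Delcourt and Postle~\cite{DP22}, we sparsify at random before running a nibble. In our case many short cycles survive the sparsification.

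Several other ingredients are known. Forbidding outright the partial configurations that have too many extensions is a device of Alon, McDiarmid, and Reed~\cite{AMR91}; see also Aravind and Subramanian~\cite{AS11}. The reduction to configurations of bounded size is similar to that in~\cite{DFMS21}. Weighted lists and random multipliers of mean one are due to Johansson (see~\cite{BGG18,MR02}). Lemma~\ref{lem:partition} is a form of the neighborhood peeling of Ajtai, Erd\H{o}s, Koml\'os, and Szemer\'edi~\cite{AEKS81}, and we follow its weighted treatment in~\cite{OpenAI26}.

Our factor $\log\log\Delta$ resembles the one in Johansson's bound for $K_r$-free graphs, which was recently removed in~\cite{OpenAI26}. We have not been able to adapt that argument to the present setting.

\subsection{Notation}

We write $[n]$ for $\{1,\dots,n\}$, and $\log$ is the natural logarithm. Asymptotic notation treats $p$ as fixed unless stated otherwise. We use three standard tools.

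The first is the Local Lemma in the following form (see~\cite{MR02}). Consider finitely many events, each determined by a set of independent variables. Suppose that for each event, the probabilities of the events that share a variable with it, itself included, sum to at most $1/4$. Then some outcome avoids all the events.

The second is Hoeffding's inequality. A sum of $R$ independent variables with values in $[0,a]$ differs from its mean by more than $t$ with probability at most $2\exp(-2t^2/(Ra^2))$.

The third is the BK inequality~\cite{BK85}. Let $S$ be a random set whose elements are included independently, and let $E_1,\dots,E_j$ be increasing events. The probability that they are witnessed by pairwise disjoint subsets of $S$ is at most $\prod_i\mathbb{P}[E_i]$.

\subsection{Outline of Paper}

Section~\ref{s:outline} states a sparsification lemma, derives Theorem~\ref{thm:main} from it and Theorem~\ref{thm:nibble}, and sketches both arguments. Theorem~\ref{thm:nibble} is proved in Section~\ref{s:nibble}, and the sparsification lemma in Section~\ref{s:sparse}.

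\section{Outline of Proof}\label{s:outline}

The following lemma converts a graph into a system.

\begin{lem}\label{lem:sparse}
There are absolute constants $\gamma_0,C_0>0$ such that the following holds for all $p\ge2$ and all $\Delta$ sufficiently large in terms of $p$. Let
\[
R:=\left\lfloor\Delta^{\gamma_0/(10p^2)}\right\rfloor
\quad\text{and}\quad
k:=\left\lceil C_0\,p\,\Delta^{2-1/p}\left(\frac{\log\log\Delta}{\log\Delta}\right)^{1/p}\right\rceil .
\]
For every graph $G$ of maximum degree at most $\Delta$, there is a $(p,R)$-system on $V(G)$ with colors in $[2k]$ that satisfies (S1)--(S3), and in which every transversal containing no conflict defines a $p$-centered coloring of $G$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main} (assuming Theorem~\ref{thm:nibble} and Lemma~\ref{lem:sparse})]
Apply Theorem~\ref{thm:nibble} to the system given by Lemma~\ref{lem:sparse}. The resulting coloring is $p$-centered and uses at most $2k$ colors.
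\end{proof}

\subsection{Overview of the Coloring Procedure}

We color the vertices in polylogarithmically many rounds. When the round of a vertex arrives, a typical candidate $x$ at that vertex is blocked by $O(\Lambda)$ earlier choices. We revoke each earlier choice with a small probability $s$, discard $x$ unless all the choices blocking it were revoked, and multiply its weight by $1/s$ for each of them. The expected weight of $x$ is unchanged. Since $\Lambda$ is a small multiple of $\log R/\log\log R$, no weight grows by more than a small power of $R$.

The danger is that two members of one conflict are blocked by the same earlier choice $z$, since their weights then rise together. By (S3), the graph of such couples at $z$ is $K_4$-free. We can thus release only a sparse part of the candidates blocked by $z$, and forbid the few couples that remain. This needs the total weight blocked by $z$ to be small, so when it is large we simply revoke $z$. Few vertices have their choice revoked, and they are colored from the reserve lists at the end.

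\subsection{Overview of the Sparsification}

Each vertex samples a random list of about $R$ colors. Most unwanted configurations are then rare by direct counting. The exception is a fan built on four pairs of vertices, any two of which extend to nearly the largest possible number of obstructions. In Lemma~\ref{lem:quad}, we use entropy to show that such quadruples are rare as well.

\section{Proof of the Coloring Theorem}\label{s:nibble}

In this section, we prove Theorem~\ref{thm:nibble}. Let $\ell:=\log R$ and
\[
W:=\ell^3,\quad M:=\lfloor\ell^3\rfloor,\quad N:=\lfloor\ell^4\rfloor,\quad s:=\ell^{-7},\quad \eps:=\ell^{-14},\quad \eta:=\frac{16\Lambda}{W},\quad b:=32p\Lambda .
\]
For large $R$, we have $2\le\Lambda\le b\le\ell$ and $\eta<1$. The definition of $\Lambda$ gives $\ell^{42b}\le R^{1/10}$.

\subsection{A Partition Lemma}

\begin{lem}\label{lem:partition}
Let $F$ be a $K_4$-free graph with nonnegative vertex weights of total at most $W$. Then $V(F)$ has a partition into parts $Q$, with numbers $q(Q)\ge\eps^2/(3W^2)$ of sum at most $1$, such that the neighbors in $Q$ of any vertex of $Q$ have total weight at most $3\eps\,q(Q)$.
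\end{lem}

\begin{proof}
While some vertex of the remaining graph has a neighborhood of weight more than $\eps$, remove that neighborhood. What is left is one part, with $q=1/3$. At most $W/\eps$ sets were removed, and each induces a triangle-free graph.

Repeat the process inside each removed set, now with threshold $\eps^2/W$. What is left of each set is a part with $q=\eps/(3W)$. At most $W^2/\eps^2$ sets are removed in this second stage, and each is independent. Make each of them a part with $q=\eps^2/(3W^2)$. Each of the three kinds of parts contributes at most $1/3$ to the sum.
\end{proof}

\subsection{The Procedure}

The procedure is a sequence of random steps. We fix the outcome of each step before taking the next.

In the first step, each vertex $v$ receives a \emph{round} $\tau(v)\in[N]$, uniformly and independently. A main candidate belongs to the round of its vertex. During round $\tau(v)$, the vertex $v$ \emph{selects} one of its main candidates. A selected candidate may later be \emph{revoked}, in which case it still counts as selected.

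We maintain the following data.
\begin{itemize}
\item Each candidate $x$ has a \emph{weight} $\pi(x)$, initially $4/R$. Reserve weights never change.
\item Some conflicts are \emph{active}. Initially all of them are.
\item Some couples $\{x,y\}$ of main candidates are \emph{flagged}, and some selected candidates are \emph{marked}. Initially none are.
\end{itemize}
For a conflict $X$ and $x\in X$, write $\pi(X-x):=\prod_{y\in X\setminus\{x\}}\pi(y)$. For a main candidate $x$, let
\[
\Phi(x):=\sum_{\text{active }X\ni x}\pi(X-x)
\qquad\text{and}\qquad
\Theta(x):=\sum_{y:\ \{x,y\}\text{ flagged}}\pi(y).
\]
Let $\Psi(x)$ be the part of the sum $\Phi(x)$ coming from conflicts that have another main member in the round of $x$. Define
\[
r(x):=\frac{\Phi(x)}{W}+\Psi(x)+\Theta(x)+\mathbf{1}[x\text{ is marked}]+s\,(N-n(x))+\frac{3\eps}{s}\,(M-m(x)).
\]
Here $n(x)\le N$ is the number of times $x$ has been processed, as defined below, and $m(x)\le M$ is the number of reweighting steps completed in the round of $x$. There is a single rule for revoking:
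\begin{center}
\emph{after every step, each selected candidate $x$ with $r(x)\ge1$ is revoked.}
\end{center}
Let $\varphi(x):=1$ if $x$ has been revoked, and $\varphi(x):=\min\{1,r(x)\}$ otherwise.

We now describe round $t$, whose candidates we call \emph{current}. It consists of a preparation step, $M$ reweighting steps, and a selection step.

\medskip\noindent\textbf{Preparation.}
A \emph{blocker} of a current candidate $x$ is a conflict containing $x$ that is active at the start of the round and whose other members are all selected. Let $B(x)$ be the set of members of blockers of $x$ whose color differs from that of $x$. We do the following.
\begin{itemize}
\item[(P1)] Set $\pi(x):=0$ for each current $x$ that has $\varphi(x)>\eta$ at the start of the round.
\item[(P2)] Give each selected candidate a \emph{label} in $[M]$, uniformly and independently. Set $\pi(x):=0$ if two members of $B(x)$ have the same label.
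\item[(P3)] Deactivate each conflict that has at least two current members and contains both a current $x$ and a member of $B(x)$.
\end{itemize}
For a selected $z$, let $\Host(z)$ be the set of current $x$ such that $z\in B(x)$ and $\pi(x)>0$ at this point. By (P2), distinct candidates with the same label have disjoint hosts. Let $F$ be the graph on the current candidates in which two are adjacent if they lie in a common conflict that is active at this point.

\medskip\noindent\textbf{Reweighting step $j$, for $j\in[M]$.}
We \emph{process} every selected, unrevoked $z$ with label $j$, simultaneously and independently, as follows. Apply Lemma~\ref{lem:partition} to $F[\Host(z)]$ with the weights $\pi$; Claim~\ref{cl:host} below shows that this is possible. Flag every edge of $F$ that lies inside a part, and deactivate every conflict containing a flagged couple.

Then pick at most one part at random, picking $Q$ with probability $s\,q(Q)$. If $Q$ is picked, mark $z$ and multiply the weights in $Q$ by $1/(s\,q(Q))$. In either case, set all other weights in $\Host(z)$ to $0$.

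\medskip\noindent\textbf{Selection.}
Each vertex $v$ with $\tau(v)=t$ independently selects $x\in L(v)$ with probability proportional to $\pi(x)$. The selected candidate gets weight $1$, and the other members of $L(v)$ get weight $0$. We will ensure that $\sum_{x\in L(v)}\pi(x)\ge1$ before this step. Hence $x$ is selected with probability at most its old weight.

\begin{claim}\label{cl:host}
When $z$ is processed, $F[\Host(z)]$ is $K_4$-free and has total weight less than $W$.
\end{claim}

\begin{proof}
Suppose that $x_1,\dots,x_4$ form a clique in $F[\Host(z)]$. Let $Y_i$ be a blocker of $x_i$ containing $z$. Let $X_{ij}$ be a conflict containing $x_i$ and $x_j$ that was active after (P3). Then $x_j\notin Y_i$, because $x_i$ is the only current member of $Y_i$. Also $X_{ij}$ is disjoint from $B(x_i)$, so all members of $X_{ij}\cap Y_i$ have the color of $x_i$. Finally, $z$ does not have the color of any $x_i$. We have found a fan, contrary to (S3).

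A blocker has only one current member, so it stays active throughout the round. Thus each $x\in\Host(z)$ contributes its own term $\pi(x)$ to $\Phi(z)$. As $z$ is unrevoked, $\Phi(z)<W$.
\end{proof}

A candidate $x$ that survives (P1) has at most $\Phi(x)\le\eta W=16\Lambda$ blockers, and so $|B(x)|\le b$. Its weight is multiplied at most $b$ times, each time by at most $3W^2/(s\eps^2)\le\ell^{42}$. Therefore
\begin{equation}\label{eq:cap}
\pi(x)\le 4R^{-9/10}\quad\text{for every candidate $x$ that is not selected.}
\end{equation}

\begin{claim}\label{cl:correct}
Suppose that after round $N$, every main member of a conflict $X$ is selected and unrevoked. Then $X$ is active and has a reserve member.
\end{claim}

\begin{proof}
First observe that if $x$ is selected, then every $z\in B(x)$ is revoked. Indeed, $x$ had positive weight at its selection, so $x\in\Host(z)$. In the step given by the label of $z$, either $z$ had already been revoked or $z$ was marked.

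It follows that $X$ was not deactivated in (P3). It was also not deactivated by a flagged couple $\{x,y\}$, since we would then have $\Theta(x)\ge1$ after their selection. So $X$ is active.

Suppose that $X$ has no reserve member, and let $x$ be a member of $X$ whose round is latest. If another member has the same round, then $\Psi(x)\ge1$ after the selection, and $x$ is revoked. Otherwise $X$ is a blocker of $x$. As $p\ge2$, it contains a member of $B(x)$, which is revoked. Both cases are impossible.
\end{proof}

\subsection{Statistics and Locality}

For a vertex $u$, let $\psi(u):=\eta$ until $u$ selects, and $\psi(u):=\varphi(z)$ once it has selected $z$. For a reserve candidate $x$, let
\[
\Gamma(x):=\sum_{\text{active }X\ni x}\psi(u_X)\,\pi(X-x),
\]
where $u_X$ is the vertex of the partner of $x$ in $X$. For each vertex $v$, we follow three statistics:
\[
\wt(v):=\sum_{x\in L(v)}\pi(x),\qquad
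\risk(v):=\sum_{x\in L(v)}\pi(x)\varphi(x),\qquad
\res(v):=\frac1R\sum_{x\in L'(v)}\min\{1,\Gamma(x)\}.
\]
The first two are followed only until the selection step of $v$. We will maintain
\begin{equation}\label{eq:inv}
\wt(v)\ge1,\qquad \risk(v)\le\eta,\qquad \res(v)\le\frac1{32p}.
\end{equation}

For a candidate $x$ at $v$, let the \emph{zone} $Z(x)$ be the set of vertices other than $v$ that are met by chains of length at most $3$ from $x$. Distinct candidates at $v$ have disjoint zones. Otherwise, one chain followed by the reverse of another would violate (S2).

In each step, the randomness consists of independent variables attached to vertices. The variable used to label or process $z$ is attached to the vertex of $z$. Consider a reweighting or selection step, and let primes denote values after the step. The new flags and the new family of active conflicts do not depend on the random choices in the step.

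\begin{claim}\label{cl:local}
Let $x$ be a candidate at $v$ that is not selected before the step.
\begin{itemize}
\item[(a)] For each conflict $X\ni x$, the product $\pi'(X-x)$ depends only on variables in $Z(x)$. If $x$ is main, the same holds for $r'(x)$ and, in a reweighting step, for $\pi'(x)$.
\item[(b)] For each vertex $u$, the value $\psi'(u)$ depends only on the variable at $u$ and on variables at vertices met by chains of length at most $2$ from members of $L(u)$.
\item[(c)] If $x$ is a reserve candidate, then $\Gamma'(x)$ depends only on variables in $Z(x)$.
\end{itemize}
\end{claim}

\begin{proof}
In a selection step, $\pi'(y)$ depends only on the variable at the vertex of $y$. In a reweighting step, it depends only on the variable of a selected candidate that shares a conflict with $y$. Every flagged couple also lies in a conflict. So the quantities in (a) depend only on variables at vertices met by chains of length at most $2$ from $x$. The variable at $v$ is not involved, since by (S2) no such chain contains another candidate at $v$. The same reasoning gives (b).

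For (c), let $X\ni x$, and let $\bar x$ be the partner of $x$ in $X$, at $u=u_X$. Since $v\in Z(\bar x)$, no chain of length at most $2$ from a member of $L(u)$ meets $v$. Placing $X$ in front of such a chain therefore gives a chain from $x$ of length at most $3$. Now (c) follows from (a) and (b).
\end{proof}

\subsection{Expectations}

\begin{lem}\label{lem:expect}
Suppose that \eqref{eq:inv} holds before a reweighting or selection step. Then $\E[\res'(v)]\le\res(v)$ for every $v$. If $v$ has still not selected after the step, then also $\E[\wt'(v)]=\wt(v)$ and $\E[\risk'(v)]\le\risk(v)$.
\end{lem}

\begin{proof}
In a reweighting step, every weight keeps its mean. In a selection step, the weights at a vertex that selects later do not change. This proves the statement about $\wt$.

Next, let $S$ be a subset of a conflict that is active after the step. We claim that
\begin{equation}\label{eq:monomial}
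\E\Big[\prod_{y\in S}\pi'(y)\Big]\le\prod_{y\in S}\pi(y).
\end{equation}
In a selection step, this holds because the members of $S$ are at distinct vertices. In a reweighting step, suppose first that $S$ has two members in the host of one processed candidate. They are adjacent in $F$ and are not flagged, so they lie in different parts, and the product on the left is always $0$. Otherwise the factors are independent, and \eqref{eq:monomial} again holds.

\medskip\noindent\textbf{The statistic $\risk$.}
Let $x\in L(v)$, where $v$ has not selected after the step. We show that $\E[\pi'(x)r'(x)]\le\pi(x)r(x)$. The terms coming from $\Phi$ and $\Psi$ are handled by \eqref{eq:monomial}. The term $\Theta(x)$ matters only when $x$ is current and the step is a reweighting step.

In that case, consider a couple $\{x,y\}$ that is flagged after the step. If $x$ and $y$ are not in the host of one processed candidate, then the couple was already flagged, and $\E[\pi'(x)\pi'(y)]=\pi(x)\pi(y)$. If they are in different parts of such a host, then $\pi'(x)\pi'(y)=0$. The remaining $y$ are neighbors of $x$ in its own part $Q$. By Lemma~\ref{lem:partition}, their total contribution is at most
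\[
s\,q(Q)\cdot\frac{\pi(x)\cdot3\eps\,q(Q)}{(s\,q(Q))^2}=\frac{3\eps}{s}\,\pi(x).
\]
This is paid for by the increase of $m(x)$ by one.

Now $\pi(x)\varphi(x)=\min\{\pi(x),\pi(x)r(x)\}$, and the mean of a minimum is at most the minimum of the means. Hence $\E[\pi'(x)\varphi'(x)]\le\pi(x)\varphi(x)$, as required.

\medskip\noindent\textbf{The values $\psi$.}
We show that $\E[\psi'(u)]\le\psi(u)$ for every vertex $u$. This is clear if $u$ selects later, or if its selected candidate has already been revoked.

Suppose that $u$ has selected $z$ and that $z$ is unrevoked. Then $\Theta(z)$ does not change, and by \eqref{eq:monomial} neither $\Phi(z)$ nor $\Psi(z)$ increases in expectation. If $z$ is processed, it is marked with probability at most $s$, which is paid for by the increase of $n(z)$. So $\E[r'(z)]\le r(z)$, and therefore $\E[\varphi'(z)]\le\varphi(z)$.

Finally, suppose that $u$ selects in this step. For $z\in L(u)$, the value $r'(z)$ is independent of the choice at $u$ and has mean at most $r(z)$. Hence
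\[
\E[\psi'(u)]\le\sum_{z\in L(u)}\pi(z)\min\{1,r(z)\}=\risk(u)\le\eta=\psi(u).
\]

\medskip\noindent\textbf{The statistic $\res$.}
Let $x\in L'(v)$, let $X\ni x$ be active after the step, and let $\bar x$ be the partner of $x$ in $X$. Both $x$ and $\bar x$ have weight $4/R$, so $\pi'(X-x)=\pi'(X-\bar x)$. By Claim~\ref{cl:local}(a), this depends only on variables in $Z(\bar x)$. By Claim~\ref{cl:local}(b), $\psi'(u_X)$ depends only on the variable at $u_X$ and on variables in the zones of other candidates at $u_X$. The two factors are thus independent. It follows that $\E[\Gamma'(x)]\le\Gamma(x)$, and so $\E[\res'(v)]\le\res(v)$.
\end{proof}

\subsection{Concentrations and the Local Lemma}

In each step, we consider at most $N$ sums at each vertex $v$. Each sum has one term for each member $x$ of $L(v)$, or of $L'(v)$. The term for $x$ lies in $[0,4R^{-9/10}]$ and depends only on variables in $Z(x)$, so the terms are independent.

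The bad event for such a sum is that it differs from its mean by more than $R^{-1/4}$. By Hoeffding's inequality, this has probability at most $2\exp(-R^{3/10}/8)$. By (S1), each bad event shares a variable with only $R^{O(1)}$ others. The Local Lemma therefore lets us fix an outcome of the step in which no bad event occurs. We now list the sums and verify \eqref{eq:inv}.

\medskip\noindent\textbf{The first step.}
For $x\in L(v)$ and $t\in[N]$, let $\Psi_t(x)$ be the sum of $\pi(X-x)$ over the conflicts $X\ni x$ that have another main member in round $t$. By (S1), we have $\Phi(x)\le\Lambda$ and $\E[\Psi_t(x)]\le2p\Lambda/N$. We use the sums $R^{-1}\sum_{x\in L(v)}\min\{1,\Psi_t(x)\}$. In the chosen outcome, each is at most $2p\Lambda/N+R^{-1/4}\le\Lambda/W$. Taking $t=\tau(v)$, we find that after the first step
\[
\risk(v)\le4\left(\frac{2\Lambda}{W}+sN+\frac{3\eps M}{s}\right)\le\frac{12\Lambda}{W}
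\qquad\text{and}\qquad
\res(v)\le\eta\Lambda\le\frac{16}{\ell}.
\]

\medskip\noindent\textbf{Preparation steps.}
These steps only lower weights and deactivate conflicts, so they never increase $\risk$ or $\res$. Let $v$ be a vertex of the current round. Its main weights are all $4/R$ and $\risk(v)\le\eta$, so (P1) discards at most $R/4$ of its candidates.

Each remaining candidate is discarded in (P2) with probability at most $b^2/M\le2/\ell$. As our sum, we take the number of candidates at $v$ discarded in (P2), divided by $R$. In the chosen outcome, $\wt(v)\ge2$ after the preparation.

\medskip\noindent\textbf{Reweighting and selection steps.}
Here the sums are $\res'(v)$ for all $v$, together with $\wt'(v)$ and $\risk'(v)$ for those $v$ that have not selected after the step. They have the required form by \eqref{eq:cap} and Claim~\ref{cl:local}. By Lemma~\ref{lem:expect}, each statistic worsens by at most $R^{-1/4}$ in the chosen outcome.

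There are at most $N(M+1)$ such steps, so the total error is at most $2\ell^7R^{-1/4}=o(1/W)$. By induction, \eqref{eq:inv} holds throughout the procedure.

\subsection{Finishing}

After round $N$, let $U$ be the set of vertices whose selected candidate was revoked. Each vertex outside $U$ keeps its selected candidate. Call a reserve candidate $x$ \emph{good} if $\Gamma(x)\le1/(16p)$. By \eqref{eq:inv}, each vertex has at least $R/2$ good candidates. Let each vertex of $U$ pick one of its good candidates, uniformly and independently. This defines a random transversal.

For each conflict $X$ that can be contained in this transversal, consider the event that it is. By Claim~\ref{cl:correct}, $X$ is active and has a reserve member. Its main members have weight $1$. Each of its reserve members is at a vertex $u\in U$, so that $\psi(u)=1$, and is picked with probability at most $4/R$.

Hence, given that $v\in U$ picks $x$, the probabilities of the events with $x\in X$ sum to at most $\Gamma(x)$. The events that involve the choice at $v$ thus have total probability at most $1/(16p)$. Each event involves at most $2p$ choices, so by the Local Lemma some transversal contains no conflict. This proves Theorem~\ref{thm:nibble}.\qed

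\section{Proof of the Sparsification Lemma}\label{s:sparse}

In this section, we prove Lemma~\ref{lem:sparse}. Let
\[
\kappa:=2-\frac1p,\qquad \gamma:=\frac{\gamma_0}{p},\qquad \delta:=\frac{\gamma}{10p}.
\]
Then $p\kappa=2p-1$, $R=\lfloor\Delta^\delta\rfloor$ and $k=\Delta^{\kappa+o(1)}$. The absolute constant $\gamma_0\le1/20$ is chosen small enough for Lemma~\ref{lem:quad}, and $C_0$ is chosen at the end.

\subsection{Frames}

A set of vertices is \emph{connected} if it induces a connected subgraph of $G$. For fixed $j$, any $m\ge1$ given vertices lie in $O(\Delta^{j-m})$ connected sets of size $j$. This is because the other vertices can be listed so that each is adjacent to a given or an earlier vertex.

A \emph{frame} is a set of $p$ disjoint pairs of vertices whose union is connected. There are at most $4^{2p-1}$ plane trees on $2p$ vertices, and at most $p^p$ ways to pair up $2p$ vertices. Hence
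\begin{equation}\label{eq:frames}
\text{every vertex is covered by at most }(16p)^p\Delta^{2p-1}\text{ frames.}
\end{equation}
For $1\le i\le p-1$, a set of $i$ pairs is \emph{crowded} if it is contained in more than $\Delta^{(p-i)\kappa+\gamma}$ frames. A frame is \emph{clean} if it has no crowded subset. Two distinct pairs are \emph{linked} if they lie together in at least $\Delta^{(p-2)\kappa-10\gamma}$ clean frames.

Linked pairs are disjoint, and neither of them is crowded by itself. Double counting shows that
\begin{equation}\label{eq:linkdeg}
\text{every pair is linked to at most }p\Delta^{\kappa+11\gamma}\text{ pairs.}
\end{equation}

\subsection{Quadruples of Linked Pairs}

A \emph{quadruple} is a set of four pairs, every two of which are linked.

\begin{lem}\label{lem:quad}
Each quadruple can be assigned to one of its eight vertices so that no vertex receives more than $\Delta^{4\kappa-\gamma}$ quadruples.
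\end{lem}

\begin{proof}
While some vertex is covered by at least one and at most $\Delta^{4\kappa-\gamma}$ unassigned quadruples, assign those quadruples to it. Suppose that some quadruples remain, and let $\Delta^\nu$ be the number of vertices that they cover. Then at least $\Delta^{\nu+4\kappa-\gamma}/8$ of them remain.

Order each remaining quadruple as $(P_1,\dots,P_4)$, and order each of its pairs. We call its eight vertices \emph{terminals}. For $i<j$ and each clean frame containing $P_i$ and $P_j$, list the vertices of the frame pair by pair, starting with $P_i$ and $P_j$. Choose a spanning tree of the subgraph induced by these vertices, and view it as a tree on $[2p]$.

There are $O(1)$ trees on $[2p]$. So we may pass to an $\Omega(1)$ proportion of the quadruples and fix trees $T_{ij}$ such that, for each retained quadruple, an $\Omega(1)$ proportion of the clean frames containing $P_i$ and $P_j$ have tree $T_{ij}$. Choose a retained quadruple uniformly at random. For each $i<j$, let $\mathbf{X}_{ij}$ be the list of a uniformly random such frame. We identify the vertices of $T_{ij}$ with the coordinates of $\mathbf{X}_{ij}$.

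Let $H$ denote entropy to base $\Delta$. Write $\alpha\lesssim\beta$ if $\alpha-\beta$ is at most an absolute constant times $\gamma$, and write $\alpha\approx\beta$ if this holds in both directions. We take $\gamma_0$ so small that all such errors below are less than $1/(4p)$.

\medskip\noindent\textbf{Basic estimates.}
Each terminal has entropy at most $\nu$. We also have
\[
H(P_1,\dots,P_4)\gtrsim\nu+4\kappa,\qquad H(P_j\mid P_i)\lesssim\kappa,\qquad H(\mathbf{X}_{ij}\mid P_i,P_j)\gtrsim(p-2)\kappa,
\]
where the middle bound is \eqref{eq:linkdeg}. The first two bounds show that any $m\ge1$ of the pairs have joint entropy $\gtrsim\nu+m\kappa$. On the other hand, exposing $T_{ij}$ one vertex at a time from a terminal gives $H(\mathbf{X}_{ij})\le\nu+2p-1=\nu+p\kappa$. It follows that
\begin{equation}\label{eq:tight}
H(\mathbf{X}_{ij})\approx\nu+2p-1,\quad\text{and any $m\ge2$ of the pairs have joint entropy }\approx\nu+m\kappa.
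\end{equation}
Let $P_{-i}$ denote the three pairs other than $P_i$. Then for $j\ne i$,
\begin{equation}\label{eq:indep}
H(P_i\mid P_j)\approx H(P_i\mid P_{-i})\approx\kappa,\qquad\text{and so}\qquad I(P_i;P_{-i}\mid P_j)\lesssim0.
\end{equation}

Expose $T_{ij}$ from any terminal, so that each new vertex is adjacent to an earlier one. The first vertex contributes at most $\nu$ to the entropy, and each later vertex contributes at most $1$. By \eqref{eq:tight}, the total deficit in these bounds is $\lesssim0$. So every terminal has entropy $\approx\nu$, and we obtain two facts about the terminals of $T_{ij}$.
\begin{itemize}
\item[(T1)] If $u$ is outside the smallest subtree containing a nonempty set $B$ of terminals, then $H(u\mid B)\gtrsim1$.
\item[(T2)] If $w$ separates $u$ from a set $B$ of terminals, then $H(u\mid w,B)\approx H(u\mid w)$.
\end{itemize}
For (T1), expose that subtree first. For (T2), let $T'$ be the component of $T_{ij}-w$ containing $u$, and let $T''$ be the rest of the tree. Then $H(T'\mid T'')\gtrsim|T'|\ge H(T'\mid w)$, and so $I(T';T''\mid w)\lesssim0$.

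\medskip\noindent\textbf{The pairs interlace.}
Consider the smallest subtree of $T_{ij}$ containing its four terminals. Suppose that $a\in P_i$ is a leaf of this subtree, and let $b$ be the other vertex of $P_i$. By (T1) and \eqref{eq:indep},
\begin{equation}\label{eq:roles}
H(a\mid b,P_j)\gtrsim1\qquad\text{and hence}\qquad H(b\mid P_j)\lesssim\kappa-1=1-\frac1p .
\end{equation}
By (T1) again, $b$ lies on the path between the two vertices of $P_j$. In particular, $b$ is not a leaf of the subtree. The same holds with $i$ and $j$ exchanged. So the subtree is a path with one end in each pair. We may thus write $P_i=\{a_i,b_i\}$ and $P_j=\{a_j,b_j\}$, where the terminals occur on this path in the order
\[
a_i,\ b_j,\ b_i,\ a_j .
\]
By \eqref{eq:indep} and \eqref{eq:roles}, we have $H(a_i\mid P_{-i})\gtrsim1$ and $H(b_i\mid P_{-i})\lesssim1-1/p$. Hence the names $a_i$ and $b_i$ do not depend on $j$.

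\medskip\noindent\textbf{Two incompatible inequalities.}
Let $\theta_i:=H(b_i\mid P_{-i})$. For a terminal $u$, let $H^*(u)$ be its entropy given the other seven terminals. By (T2) and \eqref{eq:indep}, for $j\ne i$ we have
\begin{equation}\label{eq:ends}
H(a_i\mid b_j)\approx H(a_i\mid b_i,P_j)\approx H^*(a_i)\approx\kappa-\theta_i .
\end{equation}
Consequently $H^*(b_i)=H(P_i\mid P_{-i})-H(a_i\mid P_{-i})\gtrsim\kappa-H(a_i\mid b_j)\approx\theta_i$.

By (T1), we have $H(b_i,b_j)\gtrsim\nu+1$. Therefore
\[
\nu+2\kappa\approx H(P_i,P_j)\ge H(b_i,b_j)+H^*(a_i)+H^*(a_j)\gtrsim\nu+1+2\kappa-\theta_i-\theta_j .
\]
So $\theta_i+\theta_j\gtrsim1$ for all $i\ne j$, and hence $\theta_1+\dots+\theta_4\gtrsim2$.

Now let $a_{-j}:=(a_i)_{i\ne j}$. By \eqref{eq:ends},
\[
I(a_j;a_{-j}\mid b_j)=H(a_{-j}\mid b_j)-H(a_{-j}\mid P_j)\le\sum_{i\ne j}\big(H(a_i\mid b_j)-H^*(a_i)\big)\lesssim0 .
\]
Thus $H(a_j\mid b_j,a_{-j})\approx H(a_j\mid b_j)\ge H(P_j)-\nu\gtrsim\kappa$. Exposing $a_1,\dots,a_4$ and then $b_1,\dots,b_4$ gives
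\[
\nu+4\kappa\approx H(P_1,\dots,P_4)\ge H(a_1)+\sum_{j=2}^4H(a_j\mid b_j,a_{-j})+\sum_{i=1}^4H^*(b_i)\gtrsim\nu+3\kappa+\sum_{i=1}^4\theta_i .
\]
So $\theta_1+\dots+\theta_4\lesssim\kappa=2-1/p$, a contradiction.
\end{proof}

We fix an assignment as in Lemma~\ref{lem:quad} for the rest of the section.

\subsection{Counting Extensions}

A \emph{candidate} is now any element $(v,c)$ of $V(G)\times[2k]$. It has color $c$, and it is main if $c\le k$ and reserve otherwise. A \emph{conflict} is the set of candidates obtained by giving distinct colors to the pairs of a clean frame. We \emph{sample} each candidate independently with probability $\rho:=4R/k$. For $0\le f,j\le2p$, we have
\begin{equation}\label{eq:rho}
(2k)^f\rho^j\le\Delta^{\kappa(f-j)+\gamma/5+o(1)} .
\end{equation}

Let $A$ be a set of at most $12p$ candidates, and call the vertices of its members \emph{old}. The \emph{mass over $A$} of a family of conflicts is the sum of $\rho^{|X\setminus A|}$ over its members $X$. For a conflict $X$, let
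\begin{itemize}
\item $h$ be the number of classes of $X$ with exactly one member in $A$, and
\item $e$ be the number of members of $X\setminus A$ at old vertices.
\end{itemize}
We call $X$ \emph{skew over $A$} if it meets at least two old vertices and $h+e\ge1$.

\begin{lem}\label{lem:extend}
Over any such set $A$, the following hold.
\begin{itemize}
\item[(a)] The conflicts that meet an old vertex have mass at most $\Delta^{2\gamma}$.
\item[(b)] The skew conflicts have mass at most $\Delta^{\gamma-1/p}$.
\item[(c)] The conflicts $X$ for which $X\cap A$ is the union of two classes on pairs that are not linked have mass at most $\Delta^{-9\gamma}$.
\end{itemize}
\end{lem}

\begin{proof}
We may fix $X\cap A$ and the set of old vertices met by $X$, since there are $O(1)$ possibilities. Let $f$ be the number of classes of $X$ disjoint from $A$. There are $O(\Delta^{2f+h-e})$ choices for the frame and at most $(2k)^f$ for the colors, and $|X\setminus A|=2f+h$. By \eqref{eq:rho}, the mass is at most $\Delta^{\lambda+\gamma/5+o(1)}$, where
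\[
\lambda:=2f+h-e-\kappa(f+h)=\frac fp-h\Big(1-\frac1p\Big)-e .
\]
Suppose that $X$ is skew. If $f=p$, then $e\ge2$. If $f\le p-1$, then either $e\ge1$, or else $h\ge1$ and $f\le p-2$. In each case $\lambda\le-1/p$, which proves (b).

If $X$ meets exactly one old vertex, then $(f,h,e)$ is $(p-1,1,0)$ or $(p,0,1)$, and $\lambda=0$. The only other case in (a) is that $X\cap A$ is a nonempty union of classes. The frame is clean, so there are then at most $\Delta^{f\kappa+\gamma}$ choices for it. By \eqref{eq:rho}, the mass is at most $\Delta^{6\gamma/5+o(1)}$. This proves (a). In (c) we have $f=p-2$, and there are fewer than $\Delta^{f\kappa-10\gamma}$ choices for the frame.
\end{proof}

\subsection{The First Deletion}

A \emph{loop} is a chain $X_1,\dots,X_j$ with $2\le j\le6$ from a candidate $x$ at $v$, such that $X_j$ contains another candidate at $v$ and none of $X_2,\dots,X_{j-1}$ meets $v$. A shortest chain violating (S2) is a loop. A \emph{defect} is a set of candidates of one of the following types.
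\begin{itemize}
\item[(D1)] A coloring of a connected set of $j$ vertices with $i$ colors, where either $j=2p+1$ and $i\le p$, or $2i\le j\le2p$ and $i\le p-1$.
\item[(D2)] A coloring of a crowded set of pairs in which each pair is monochromatic.
\item[(D3)] The union of a loop.
\end{itemize}

\begin{claim}\label{cl:centered}
A coloring of $G$ that contains no defect and no conflict is $p$-centered.
\end{claim}

\begin{proof}
Otherwise some connected set $S$ receives $i\le p$ colors, each at least twice. If $|S|>2p$, then a connected subset of size $2p+1$ gives a defect of type (D1). If $|S|\le2p$ and $i\le p-1$, then $S$ itself gives one. In the remaining case, the color classes of $S$ form a frame. This frame gives a conflict if it is clean, and a defect of type (D2) if it is not.
\end{proof}

For a set $A$ of candidates, let $w(A)$ be the sum of $\rho^{|D\setminus A|}$ over all defects $D\supseteq A$.

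\begin{claim}\label{cl:defect}
Every candidate $x$ satisfies $w(\{x\})\le R^{-3}$.
\end{claim}

\begin{proof}
The defects of type (D1) with given $i$ and $j$ contribute $O(\Delta^{j-1}(2k)^{i-1}\rho^{j-1})$. In both of the allowed cases, $j-1-\kappa(j-i)\le-1/p$. By \eqref{eq:rho}, the contribution is at most $\Delta^{\gamma-1/p}$.

By \eqref{eq:frames}, each vertex is covered by $O(\Delta^{i\kappa-\gamma})$ crowded sets of $i$ pairs. So the defects of type (D2) with $i$ pairs contribute $O(\Delta^{i\kappa-\gamma}(2k)^{i-1}\rho^{2i-1})\le\Delta^{-3\gamma/4}$.

Now consider a loop containing $x$. By symmetry, we may assume that $x\in X_i$ for some $i<j$. Starting from $\{x\}$, add the conflicts in the order $X_i,X_{i-1},\dots,X_1,X_{i+1},\dots,X_j$. Each meets an old vertex. The last is skew, since it has a new candidate at the old vertex $v$ and shares another vertex with $X_{j-1}$. By Lemma~\ref{lem:extend}, type (D3) contributes $O(\Delta^{11\gamma-1/p})$.

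The total is at most $\Delta^{-\gamma/2}\le R^{-3}$.
\end{proof}

Let $n:=12p$, which bounds the size of every defect, and let $\theta:=R^{-1/n}$. Call a nonempty set $A$ of at most $n$ candidates \emph{dangerous} if $w(A)\ge\theta^{n-|A|}$. Every defect is dangerous, and by Claim~\ref{cl:defect} no singleton is. Let $\mathcal U$ be the family of minimal dangerous sets.

In the \emph{first deletion}, we delete every candidate that lies in a fully sampled member of $\mathcal U$. The sampled candidates that remain contain no defect. In particular, they satisfy (S2).

\begin{claim}\label{cl:first}
For each vertex $v$, the probability that the first deletion removes more than $R$ candidates at $v$ is $\Delta^{-\omega(1)}$.
\end{claim}

\begin{proof}
If $A$ is nonempty and not dangerous, then
\[
\sum_{U\in\mathcal U:\ U\supsetneq A}\rho^{|U\setminus A|}
\le\theta^{|A|+1-n}\sum_{U\in\mathcal U:\ U\supsetneq A}\rho^{|U\setminus A|}\,w(U)
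\le2^n\,\theta^{|A|+1-n}\,w(A).
\]
This is at most $2^n\theta$ in general. By Claim~\ref{cl:defect}, it is at most $2^nR^{-2}$ when $A$ is a singleton. Hence the sum of $\rho^{|U|}$ over the members $U\in\mathcal U$ that contain a candidate at $v$ is at most $2k\rho\cdot2^nR^{-2}\le\theta$.

Let $j:=\lceil\log\Delta\rceil$. If more than $R\ge nj$ candidates at $v$ are deleted, then there are fully sampled sets $U_1,\dots,U_j\in\mathcal U$, each containing a candidate at $v$ that is not in the earlier ones. The intersection of $U_i$ with the union of the earlier sets is a proper subset of $U_i$. It is therefore empty or not dangerous, and there are at most $(nj+1)^n$ possibilities for it. So the expected number of such sequences is at most $\big((nj+1)^n\,2^n\theta\big)^j=\Delta^{-\omega(1)}$.
\end{proof}

\subsection{The Second Deletion}

Call a hinge $(x,y,Y,Y',X)$ \emph{firm} if $X\cap Y$ and $X\cap Y'$ are distinct classes of $X$ that lie on linked pairs.

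\begin{claim}\label{cl:hinge}
Given that $x$ is sampled, the expected number of fully sampled hinges $(x,y,Y,Y',X)$ that are not firm is $o(1)$.
\end{claim}

\begin{proof}
Starting from $\{x\}$, we add the three conflicts one at a time and apply Lemma~\ref{lem:extend}. Let $z\in Y\cap Y'$ have a color different from those of $x$ and $y$.

Suppose first that $x$ and $y$ have the same color. Then $X\cap Y=\{x\}$, so the partner $u$ of $x$ in $Y$ is not in $X$. If $u\in Y'$, use the order $Y,Y',X$. Then $Y'$ is skew over $Y$, because of its class $\{u,y\}$ and its member $z$. If $u\notin Y'$, use the order $X,Y',Y$. Then $Y$ is skew over $X\cup Y'$, because of its class $\{x,u\}$ and its member $z$.

Now suppose that $x$ and $y$ have different colors, and use the order $Y,Y',X$. If $X$ is not skew over $Y\cup Y'$, then $X\cap Y$ and $X\cap Y'$ are the classes of $x$ and $y$ in $X$. As the hinge is not firm, their pairs are not linked, so Lemma~\ref{lem:extend}(c) applies.

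The expectation is thus $O\big(\Delta^{4\gamma}(\Delta^{\gamma-1/p}+\Delta^{-9\gamma})\big)=o(1)$.
\end{proof}

Let $\mu:=(16p)^p\Delta^{2p-1}(2k)^{p-1}\rho^{2p-1}$. By \eqref{eq:frames}, this bounds the expected number of fully sampled conflicts containing a given sampled candidate. Let $S$ be a set of candidates. We call a candidate $x\in S$ at $v$ \emph{bad in $S$} if one of the following holds, using only conflicts contained in $S$.
\begin{itemize}
\item[(B1)] More than $100\mu$ conflicts contain $x$.
\item[(B2)] Some hinge that is not firm has $x$ as its first entry.
\item[(B3)] There are four classes, every two of them in a common conflict, whose pairs form a quadruple assigned to $v$, and one of these classes contains $x$.
\end{itemize}
Let $S_1$ be the set of sampled candidates that survive the first deletion. In the \emph{second deletion}, we delete every candidate that is bad in $S_1$.

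\begin{claim}\label{cl:second}
For each vertex $v$, the probability that the second deletion removes at least $R$ candidates at $v$ is at most $(e/10)^R$.
\end{claim}

\begin{proof}
For a candidate $x$ at $v$, let $E_x$ be the increasing event that $x$ is sampled and is bad in the set of all sampled candidates. Condition on $x$ being sampled. Then (B1) has probability at most $1/100$ by Markov's inequality, and (B2) has probability $o(1)$ by Claim~\ref{cl:hinge}. By Lemma~\ref{lem:quad}, (B3) has probability at most
\[
\Delta^{4\kappa-\gamma}(2k)^3\rho^7\le\Delta^{7\delta-\gamma+o(1)}=o(1).
\]
Hence $\sum_x\mathbb P[E_x]\le2k\rho\,(1/100+o(1))\le R/10$.

If $x$ is bad in $S_1$, then $E_x$ is witnessed by conflicts in $S_1$ that belong to chains of length at most $2$ from $x$. Since $S_1$ satisfies (S2), the witnesses for distinct candidates at $v$ are disjoint. By the BK inequality, the probability in the claim is at most $(R/10)^R/R!\le(e/10)^R$.
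\end{proof}

\subsection{Applying the Local Lemma}

For each vertex $v$, consider the bad event that fewer than $R$ main candidates, or fewer than $R$ reserve candidates, at $v$ are sampled and survive both deletions. The number of sampled candidates of each kind has mean $4R$. By the Chernoff bound, it is less than $3R$ with probability at most $e^{-R/8}$. By Claims~\ref{cl:first} and~\ref{cl:second}, the bad event has probability $\Delta^{-\omega(1)}$.

The vertices of any defect lie in a connected set of at most $12p$ vertices, and every dangerous set is contained in a defect. So the bad event for $v$ depends only on candidates at vertices within distance $O(1)$ of $v$. It therefore shares a variable with only $\Delta^{O(1)}$ other bad events. By the Local Lemma, we may fix an outcome in which none of them occurs.

For each $v$, let $L(v)$ consist of $R$ surviving main candidates at $v$, and let $L'(v)$ consist of $R$ surviving reserve candidates at $v$. Together with the conflicts that they contain, these lists form a $(p,R)$-system. The lists contain no defect, so (S2) holds. By Claim~\ref{cl:centered}, every transversal containing no conflict is a $p$-centered coloring.

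For (S3), suppose that the system has a fan. By (B2), all of its hinges are firm. So the class of $x_i$ in $Y_i$ is a class of $X_{ij}$ for every $j\ne i$, and these four classes lie on a quadruple. This quadruple is assigned to one of its vertices. The member of the four classes at that vertex is bad in $S_1$ by (B3), a contradiction.

For (S1), by (B1) each candidate lies in at most $100\mu$ conflicts, and
\[
100\mu\left(\frac4R\right)^{2p-1}\le\frac{(2^{14}p)^p\,\Delta^{2p-1}}{k^p}\le\left(\frac{2^{14}}{C_0}\right)^p\frac{\log\Delta}{\log\log\Delta}.
\]
On the other hand, $\log R\ge\frac\delta2\log\Delta$ and $R\le\Delta$, so
\[
\Lambda\ge\frac{\gamma_0}{4\cdot10^5\,p^3}\cdot\frac{\log\Delta}{\log\log\Delta}.
\]
If $C_0$ is a sufficiently large absolute constant, then $(2^{14}/C_0)^p\le\gamma_0/(4\cdot10^5p^3)$ for every $p\ge2$. Hence (S1) holds. This completes the proof of Lemma~\ref{lem:sparse}, and with it the proof of Theorem~\ref{thm:main}.\qed

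\end{document}
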